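\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\SetAlgorithmName{Listing}{Listing}{List of Listings}
\SetKwInput{KwData}{In}
\SetKwInput{KwResult}{Out}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\pmc}{pmc}
\DeclareMathOperator{\poly}{poly}
\newcommand{\PMC}{\textsc{PMC}}
\newcommand{\SAT}{\textsc{Sat}}
\newcommand{\cSAT}{\textsc{\#Sat}}
\newcommand{\Oh}{\mathcal{O}}

\title{Solving Projected Model Counting by Semijoins:\\
A Short Proof of the Treewidth Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

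\begin{document}
\maketitle

\begin{abstract}
\emph{Projected model counting} (\PMC) is the task of counting those
assignments to a distinguished set of variables that extend to a model of a
CNF formula. Fichte, Hecher, Morak, Thier, and Woltran showed that instances
of size~$n$ and primal treewidth~$k$ can be solved in time
$\Oh(2^{2^{k+4}}n^2)$. We give a short proof of this theorem. Each node of an
arbitrary tree decomposition receives a list of relations. Then a single rule,
which merges a leaf into its parent by taking all pairwise semijoins, is
applied until only the root is left. Correctness follows from a bijection that
preserves satisfiability. The runtime is $2^{2^{k+2}+\Oh(k)}n^2$, including the
cost of arithmetic. We also include a direct proof of the accompanying lower
bound.
\end{abstract}

\section{Introduction}

Counting problems are often solved by encoding them as a Boolean formula and
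counting its models (\cSAT). When the encoding uses auxiliary variables, one
object may be represented by many models. \emph{Projected model counting}
(\PMC)~\cite{Aziz} corrects for this: one names the variables of interest, and
counts the assignments to them that have at least one satisfying extension.
The problem contains both \SAT{} and \cSAT{}, and it is complete for
$\#\cdot\mathrm{NP}$~\cite{Durand}.

For formulas whose primal graph has treewidth~$k$, dynamic programming solves
\SAT{} and \cSAT{} in time single exponential in~$k$~\cite{SamerSzeider}.
Fichte, Hecher, Morak, Thier, and Woltran~\cite{FHMTW}, extending a conference
paper~\cite{FHMW}, proved that \PMC{} can be solved in time
$\Oh(2^{2^{k+4}}n^2)$ on instances of size~$n$. They also showed that the
second exponential is necessary under the exponential time hypothesis (ETH).
Their algorithm computes the \SAT{} tables, purges them, and recovers the count
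in a further pass by two interleaved applications of inclusion--exclusion.

Other proofs have appeared since the conference paper. The simplest one we know
is due to Capelli and Mengel~\cite{CapelliMengel}. They compile the formula into
a structured circuit of bounded width, eliminate the auxiliary variables by a
subset construction, and count the models of the resulting deterministic
circuit. This gives a dependence of $2^{2^{\Oh(k)}}$ and extends to several
quantifier blocks. Bannach and Hecher~\cite{BannachHecher} encode \PMC{} into
\cSAT{} with exponentially larger treewidth and obtain time
$2^{2^{k+3.59}}\poly(n)$.

We prove the theorem by passing to a slightly more general question:
\emph{given a list of relations at each node of a tree decomposition, in how
many ways can one pick a relation from every list so that the picked relations
have a common solution?} To express \PMC, we let each projection variable be
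fixed by the pick at one node. From then on all variables are treated alike,
and any leaf can be merged into its parent without changing the answer.

The ingredients have predecessors. Removing a leaf by a semijoin is the
classical step of Yannakakis~\cite{Yannakakis} and of Dechter and
Pearl~\cite{DechterPearl}. Sets of relations are used in Chen's algorithm for
quantified constraints~\cite{Chen}, and the relations that we count play the
role of the ``shapes'' of~\cite{CapelliMengel}. Closest in form is an algorithm
of Mau\'a and de~Campos~\cite{Maua} for marginal MAP inference. It represents a
decision variable by a set of indicator factors and propagates sets of factors
along a clique tree. We use the same device with Boolean relations and with
multiplicities. Our contribution is the observation that this reduces the
treewidth bound for \PMC{} to one bijection.

\paragraph{Contributions.}
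\begin{enumerate}
\item We give an algorithm for \PMC{} that has \emph{one rule} and works on any
  tree decomposition. Its correctness proof (Lemma~\ref{lem:leaf} and
  Theorem~\ref{thm:correct}) needs no inclusion--exclusion, no circuits, and no
  case distinction on nodes or variables.
\item We show that \PMC{} can be solved in time
  $2^{2^{k+2}+\Oh(k)}n^2\subseteq\Oh(2^{2^{k+3}}n^2)$
  (Corollary~\ref{cor:main}). This implies the bound of~\cite{FHMTW}.
\item For completeness, we prove the lower bound of~\cite{FHMTW} directly from
  3-CNF formulas (Theorem~\ref{thm:lower}). The reduction is that of Lampis and
  Mitsou~\cite{LampisMitsou}, phrased for counting.
\end{enumerate}

\section{Preliminaries}

\paragraph{Satisfiability.}
We view a CNF formula~$F$ as a set of clauses and a clause as a set of literals.
We write $\var(\cdot)$ for the set of variables that occur in a clause or
formula, and assume $\var(F)\neq\emptyset$. An \emph{assignment to~$V$} is a map
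$V\to\{0,1\}$. A \emph{model} of~$F$ is an assignment to $\var(F)$ that makes
some literal of every clause true.

\paragraph{Projected Model Counting.}
The input of \PMC{} is a formula~$F$ together with a set $P\subseteq\var(F)$ of
\emph{projection variables}. The output is the number $\pmc(F,P)$ of assignments
to~$P$ that extend to a model of~$F$. Throughout, $n$ is the size of the input.

\begin{example}\label{ex:running}
Let $F=\{p\vee a,\ \neg a\vee q\vee r\}$ and $P=\{p,q,r\}$. The formula has ten
models. Every assignment to~$P$ other than $p=q=r=0$ extends to one of them, so
$\pmc(F,P)=7$.
\end{example}

\paragraph{Computational Complexity.}
We use a random access machine and charge arithmetic on counters bit by bit.
The school methods for addition and multiplication will suffice.
ETH~\cite{IPZ} asserts that, for some $\varepsilon>0$, satisfiability of 3-CNF
formulas with $v$ variables is not decidable in time $\Oh(2^{\varepsilon v})$.

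\paragraph{Tree Decompositions and Treewidth.}
Two variables are adjacent in the \emph{primal graph} of~$F$ if some clause
contains both. A \emph{tree decomposition} (TD) of~$F$ consists of a rooted
tree~$T$ and a \emph{bag} $\chi(t)\subseteq\var(F)$ for each node~$t$, such that
\begin{itemize}
\item[(i)] every vertex and every edge of the primal graph is contained in a
  bag, and
\item[(ii)] for each variable, the nodes whose bags contain it are connected
  in~$T$.
\end{itemize}
The \emph{width} of a TD is its largest bag size minus one, and the
\emph{treewidth} of~$F$ is the least width of a TD of~$F$. Every clique of the
primal graph lies in a bag~\cite[Chapter~12]{Diestel}. Hence every clause
of~$F$ belongs to one of the \emph{bag formulas}
$F_t=\{c\in F\mid\var(c)\subseteq\chi(t)\}$. As in~\cite{FHMTW}, we obtain a TD
from Bodlaender's algorithm.

\begin{proposition}[\cite{Bodlaender}]\label{prop:td}
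Given a graph with $m$ vertices and treewidth~$k$, a tree decomposition of
width~$k$ with $\Oh(m)$ nodes can be computed in time $2^{\Oh(k^3)}m$.
\end{proposition}

\section{Semijoins on TDs for SAT}

We first recall the classical step for deciding
satisfiability~\cite{Yannakakis,DechterPearl}. A \emph{relation over}
$V\subseteq\var(F)$ is a set~$R$ of assignments to~$V$. An assignment~$\beta$ to
$\var(F)$ \emph{satisfies}~$R$ if $\beta|_V\in R$. A family of relations is
\emph{satisfiable} if some assignment satisfies all of them. For relations $R$
over~$V$ and $S$ over~$W$, the \emph{semijoin} is the relation over~$V$ given by
\[
  R\ltimes S=\{\rho\in R\mid \rho\text{ agrees with some }\sigma\in S
  \text{ on }V\cap W\}.
\]
We will delete the leaves of a TD one at a time. This preserves
condition~(ii), which is all that the next lemma needs.

\begin{lemma}\label{lem:leaf}
Let $(T,\chi)$ satisfy~(ii), let $R_u$ be a relation over $\chi(u)$ for every
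node~$u$, and let $t$ be a leaf with parent~$s$. Deleting $R_t$ and replacing
$R_s$ by $R_s\ltimes R_t$ does not change whether the family is satisfiable.
\end{lemma}

\begin{proof}
An assignment that satisfies $R_s$ and $R_t$ also satisfies $R_s\ltimes R_t$.
Conversely, let $\beta$ satisfy the new family. Then $\beta$ satisfies $R_s$ and
agrees with some $\sigma\in R_t$ on $\chi(s)\cap\chi(t)$. By~(ii), the variables
in $\chi(t)\setminus\chi(s)$ occur in no bag other than $\chi(t)$. Giving them
their values under~$\sigma$ makes $\beta$ satisfy $R_t$ and affects no other
relation.
\end{proof}

\section{Counting Projected Models by Semijoins}

We state the algorithm in Section~\ref{sec:algo}, prove it correct in
Section~\ref{sec:correct}, and bound its runtime in Section~\ref{sec:runtime}.

\subsection{Solving PMC by Merging Leaves}\label{sec:algo}

\begin{definition}
A \emph{table} at a node~$t$ is a finite list~$\tau_t$ of relations over
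$\chi(t)$, with repetitions allowed. Given a table at every node, a
\emph{selection} picks one entry from each table, where entries at different
positions count as different. A selection is \emph{satisfiable} if the picked
relations form a satisfiable family.
\end{definition}

Assign each projection variable to exactly one node whose bag contains it, and
let $P_t$ be the set of variables assigned to~$t$. For an assignment~$\alpha$ to
$P_t$, put
\[
  R_t^\alpha=\{\rho\colon\chi(t)\to\{0,1\}\mid
  \rho\text{ extends }\alpha\text{ and satisfies }F_t\}.
\]
The initial table at~$t$ lists these $2^{|P_t|}$ relations, including the empty
ones. A projection variable may lie in many bags, but only one table chooses
its value. Listing~\ref{alg:pmc} shows the whole algorithm.

\begin{algorithm}[ht]
\KwData{An instance $(F,P)$, a TD $(T,\chi)$ of $F$, and the sets $P_t$.}
\KwResult{$\pmc(F,P)$.}
\lForEach{node $t$}{$\tau_t\leftarrow
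  \langle R_t^\alpha\mid\alpha\colon P_t\to\{0,1\}\rangle$}
\While{$T$ has a leaf $t$ with a parent $s$}{
  $\tau_s\leftarrow\langle R\ltimes S\mid R\in\tau_s,\ S\in\tau_t\rangle$
  \tcp*[r]{one entry per pair of entries}
  delete $t$ and its table\;
}
\Return{the number of non-empty entries in the table of the root}\;
\caption{Projected model counting by merging leaves.}
\label{alg:pmc}
\end{algorithm}

\begin{example}
For the instance of Example~\ref{ex:running}, take a root~$s$ with bag $\{p,a\}$
and a child~$t$ with bag $\{a,q,r\}$. Then $P_s=\{p\}$ and $P_t=\{q,r\}$.
Writing an assignment to $\chi(s)$ as the values of $p$ and $a$, we have
$\tau_s=\langle\{01\},\{10,11\}\rangle$. Of the four entries of $\tau_t$, the
one for $q=r=0$ forces $a=0$, and the other three allow both values of~$a$.
After the merge, $\tau_s$ contains $\emptyset$ and $\{10\}$ once each, and
$\{01\}$ and $\{10,11\}$ three times each. Seven entries are non-empty.
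\end{example}

\subsection{Correctness of the Algorithm}\label{sec:correct}

\begin{theorem}\label{thm:correct}
Listing~\ref{alg:pmc} returns $\pmc(F,P)$.
\end{theorem}

\begin{proof}
We show that the number of satisfiable selections always equals $\pmc(F,P)$.

The sets $P_t$ partition~$P$, so the initial selections correspond bijectively
to the assignments~$\alpha$ to~$P$. Every clause lies in some $F_t$, so the
selection for~$\alpha$ is satisfied exactly by the models of~$F$ that
extend~$\alpha$. Hence the claim holds initially.

When $t$ is merged into~$s$, picking one entry of the new table $\tau_s$ is the
same as picking one entry from each of the old tables $\tau_s$ and~$\tau_t$.
This is a bijection between the old and the new selections. By
Lemma~\ref{lem:leaf}, it matches satisfiable selections with satisfiable
selections and unsatisfiable ones with unsatisfiable ones.

At the end, a selection is a single entry of the root's table, and it is
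satisfiable exactly if it is non-empty.
\end{proof}

\subsection{Runtime Analysis (Upper and Lower Bounds)}\label{sec:runtime}

The lists can be long, but they contain few distinct relations. It therefore
suffices to record how often each relation occurs.

\begin{theorem}\label{thm:runtime}
Given an instance $(F,P)$ of size~$n$ and a TD of~$F$ with width~$k$ and $g$
nodes, $\pmc(F,P)$ can be computed in time $2^{2^{k+2}+\Oh(k)}\cdot g\cdot n$.
\end{theorem}

\begin{proof}
There are at most $N=2^{2^{k+1}}$ relations over a bag. We store a table~$\tau$
as an array, indexed by truth tables, whose counter $\tau[R]$ is the number of
occurrences of~$R$. An initial table is built in time $\Oh(N)+2^{\Oh(k)}n$. To
merge $t$ into~$s$, we start from an array $\tau'$ of zeros and execute
\[
  \tau'[R\ltimes S]\leftarrow\tau'[R\ltimes S]+\tau_s[R]\cdot\tau_t[S]
\]
for each of the at most $N^2$ pairs of relations $(R,S)$. Apart from the
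arithmetic, one such update takes time $2^{\Oh(k)}$.

To bound the arithmetic, let $s$ inherit the variables of $P_t$ when $t$ is
merged into it. Then the list at any node~$u$ always has length $2^{|P_u|}$. In
a merge with $a=|P_s|$ and $b=|P_t|$, the arithmetic of one update thus costs
$\Oh((a+1)(b+1))\subseteq\Oh(ab+n)$. Two projection variables are brought
together at most once, so the products $ab$ of all $g-1$ merges sum to at most
$|P|^2\le(k+1)gn$. The final summation at the root costs $\Oh(Nn)$. In total we
spend time $N^2\,2^{\Oh(k)}gn$, and $N^2=2^{2^{k+2}}$.
\end{proof}

\begin{corollary}\label{cor:main}
\PMC{} can be solved in time $2^{2^{k+2}+\Oh(k)}n^2$, and hence in time
$\Oh(2^{2^{k+3}}n^2)$, on instances of size~$n$ and treewidth~$k$.
\end{corollary}

\begin{proof}
Build the primal graph in time $\Oh(n^2)$. Proposition~\ref{prop:td} yields a TD
of width~$k$ with $g=\Oh(n)$ nodes in time
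$2^{\Oh(k^3)}n\subseteq\Oh(2^{2^k}n)$. Now apply Theorem~\ref{thm:runtime}.
\end{proof}

For the lower bound, we follow Lampis and Mitsou~\cite{LampisMitsou} and let a
logarithmic number of auxiliary variables name a clause.

\begin{theorem}\label{thm:lower}
Suppose that \PMC{} can be solved in time $2^{2^{o(k)}}n^{o(k)}$ on instances of
size~$n$ and treewidth~$k$. Then the models of a 3-CNF formula with $v$
variables can be counted in time $2^{v^{o(1)}}$. In particular, ETH fails.
\end{theorem}

\begin{proof}
Let $E$ be a 3-CNF formula with $v\ge1$ variables and, without loss of
generality, no empty clause. It has at most $(2v)^3$ clauses. Take a set~$Y$ of
$k=\lceil3\log_2(2v)\rceil$ fresh variables and a surjection
$\beta\mapsto c_\beta$ from the assignments to~$Y$ onto~$E$. Let $d_\beta$ be
the clause on all variables of~$Y$ that only $\beta$ falsifies. Put $P=\var(E)$
and
\[
  F=\{\,d_\beta\vee\neg\ell\mid
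  \beta\colon Y\to\{0,1\},\ \ell\in c_\beta\,\}.
\]
For an assignment~$\alpha$ to~$P$, the assignment $\alpha\cup\beta$ is a model
of~$F$ exactly if $\alpha$ falsifies~$c_\beta$. So $\pmc(F,P)$ counts the
non-models of~$E$, and $E$ has $2^v-\pmc(F,P)$ models.

The sets $Y\cup\{p\}$ for $p\in P$ are cliques of the primal graph, and arranged
on a path they form a TD of~$F$. Hence $F$ has treewidth $k=\Theta(\log v)$. It
has size $v^{\Oh(1)}$ and can be built in polynomial time. The assumed algorithm
therefore runs in time $2^{v^{o(1)}}\cdot2^{o(\log^2v)}=2^{v^{o(1)}}$.
\end{proof}

We state the consequence for 3-CNF formulas explicitly because a recent preprint
by OpenAI claims to refute ETH. According to Dias and Lima~\cite{DiasLima}, the
claimed time for counting models is $2^{\Oh(v\log\log v/\sqrt{\log v})}$. We
neither use nor assess that claim. Its bound is far above $2^{v^{o(1)}}$, so
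Theorem~\ref{thm:lower} remains informative either way.

\section{Discussion and Conclusion}

We derived the treewidth bound for \PMC{} from the semijoin step for \SAT{} and
one bijection. The second exponential has the same origin as in earlier work,
namely the number of relations over a bag. The saving lies in what has to be
verified. The proofs in~\cite{FHMTW} and~\cite{CapelliMengel} describe the data
at a node in terms of the part of the instance below it, and then establish that
description by induction. Unfolding the subset construction into a direct
dynamic program on a nice TD avoids the circuits. It still requires such a
description, with cases for introducing a variable, for removing either kind of
variable, and for joins. In our proof, each intermediate state is a smaller
instance of one counting problem, and we only check that its answer is
unchanged. The set~$P$ enters through the initial tables alone.

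The runtime of our algorithm is dominated by the enumeration of pairs of
relations. We leave open the least constant~$c$ for which a dependence of
$2^{c\cdot2^k+\Oh(k)}$ is possible; Corollary~\ref{cor:main} shows that $c=4$
suffices.

\end{document}
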